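\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mX}{\mathcal{X}}

\begin{document}

\title{Adaptive Data Analysis with a Bounded Number of Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In adaptive data analysis, an analyst estimates $k$ population means from one sample, choosing later queries in light of earlier answers.
When the queries arrive in $r$ rounds, the classical remedy is to spend fresh data on each round, which takes $O(r\log k/\alpha^2)$ samples for accuracy $\alpha$.
This paper studies how much of that cost is necessary.
We regard the sample as a coalition and each batch of answers as a forgery.
A correlation detector traces the coalition, and a frame bound on the fingerprints shows that every round incriminates many of its members.
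For fixed $\zeta>0$, $k\geq\alpha^{-2-\zeta}$ and $r\leq\alpha\sqrt{k}/\log(1/\alpha)$, the optimal sample size is shown to be $\Theta(r\log(\alpha\sqrt{k}/r)/\alpha^2)$.
For $r\leq\log k$, it is $\Theta(r\log k/\alpha^2)$ with no relation assumed between $k$ and $\alpha$, and so unrestricted adaptivity requires $\Omega(\log^2k/\alpha^2)$ samples.
At any fixed small accuracy, the optimal order is determined for all $k$ and $r$.
\end{abstract}

\section{Introduction}

\IEEEPARstart{D}{ata} sets are routinely reused, and the questions put to them depend on what was learned from them before.
This feedback invalidates the usual guarantees of statistical estimation.
Dwork et al.~\cite{dwork15} and Hardt and Ullman~\cite{hu14} formalized the difficulty as follows.
A mechanism holds $n$ samples from an unknown population, and it must estimate the means of $k$ adaptively chosen bounded functions, each to within $\alpha$.
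The problem is to find the least $n$ for which this is possible.

An analysis often proceeds in stages, with many queries chosen at once.
If there are $r$ such \emph{rounds}, then \emph{sample splitting} answers each round from its own block of data, using $O(r\log k/\alpha^2)$ samples in all.
The same order suffices even when the rounds are not announced~\cite{dwork15}.
A second approach ignores the rounds and perturbs the answers so as to make them differentially private.
This takes $\sqrt{k}/\alpha^2$ samples up to logarithmic factors~\cite{bassily16,dagan22}.
Program analyses have been developed to count rounds so that one can choose between the two approaches~\cite{liu}.

Lower bounds have come from fingerprinting codes.
At constant accuracy, the attack of Hardt and Ullman traces one sample per round, giving $n=\Omega(r)$ when $k\geq r^{3+o(1)}$~\cite{hu14}.
With no limit on rounds, Steinke and Ullman obtained $n=\Omega(\sqrt{k}/\alpha)$~\cite{su15,bassily16}.
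Gribelyuk et al.~\cite{gribelyuk} recently took up the gap between $\sqrt{k}/\alpha$ and $\sqrt{k}/\alpha^2$, in a formulation that suppresses logarithmic factors.
For bounded rounds, the closest work is that of Lyu and Talwar~\cite{lt24}, whose attacks give $n=\Omega(\sqrt{r}\log k/(\alpha^2\log(1/\alpha)))$ for large $k$.
Thus the bound that is linear in $r$ misses the factor $\log k/\alpha^2$, while the bound that nearly captures this factor grows only as $\sqrt{r}$.

This paper closes that gap. Write $\rho=\alpha\sqrt{k}$. We prove that
\[
n=\Omega\Big(\frac{r\log(2\rho/r)}{\alpha^2}\Big)\quad\text{for }r\leq\rho,
\qquad
n=\Omega\Big(\frac{r\log k}{\alpha^2}\Big)\quad\text{for }r\leq\log k.
\]
Hence sample splitting is optimal whenever $k\geq(r/\alpha)^{2+\zeta}$ for a fixed $\zeta>0$, and whenever $r\leq\log k$.
As $r$ approaches $\rho$, splitting ceases to be optimal, and we give a mechanism that attains the smaller logarithm.
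The second bound also implies that unrestricted adaptivity costs $\Omega(\log^2k/\alpha^2)$ samples.
For $k\leq\alpha^{-2}$, we know of no earlier lower bound beyond the nonadaptive $\Omega(\log k/\alpha^2)$.
At fixed small $\alpha$, our bounds match for all $k$ and $r$.
Some ranges remain undetermined as $\alpha\to0$, and they are listed after Theorem~\ref{thm:main}.

Our tracing argument resembles the analysis of collusion by Mixon, Quinn, Kiyavash and Fickus~\cite{mqkf}.
They test each user separately by thresholding the correlation between a forgery and that user's fingerprint, and they control these statistics through the near-orthogonality of a frame of fingerprints.
We use a similar detector, together with a frame bound that prevents a coalition from placing all of the blame on a few members.
Our frames are random rather than equiangular, since the fingerprints must be secret.
Borrowed ideas are credited where they appear.

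Section~\ref{sec:setup} gives the model and reduces it to an average-case problem.
Section~\ref{sec:design} constructs two attacks, and Section~\ref{sec:error} derives the lower bounds from them.
Section~\ref{sec:mech} presents the matching mechanism and collects the results.

\section{Problem Setup}
\label{sec:setup}

We first define the sample complexity, and then introduce a weaker performance criterion that is easier to attack.
Throughout, $k\geq2$ and $r\geq1$ are integers, $0<\alpha\leq10^{-4}$, $\rho=\alpha\sqrt{k}$, and $\log$ has base $2$.
Implied constants are absolute unless stated otherwise, and the sign of $0$ is $+1$.

\subsection{Mathematical model}

A \emph{population} is a distribution $P$ on a finite universe $\mX$.
A \emph{query} is a function $q\colon\mX\to[-1,1]$, and $Pq$ denotes its mean.
A randomized \emph{mechanism} receives $n$ independent samples from $P$.
In each of at most $r$ rounds, an \emph{analyst} submits a batch of queries and receives an answer to each.
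The analyst may know $P$, sees only the answers, and asks at most $k$ queries in total.

The mechanism is \emph{accurate} if, for every population and analyst, with probability at least $2/3$ every answer is within $\alpha$ of the mean of its query.
Let $n^*(k,r,\alpha)$ be the least $n$ such that every finite universe admits an accurate mechanism.
No computational restriction is imposed, and $n^*$ is nondecreasing in $r$.

\subsection{Sample splitting}

Answer each round by empirical means over a fresh block of $\lceil2\ln(6k)/\alpha^2\rceil$ samples.
The queries of a round are independent of its block, so Hoeffding's inequality and a union bound give
\begin{equation}
\label{eq:split}
n^*(k,r,\alpha)=O(r\log k/\alpha^2).
\end{equation}
We will use two other known facts.
The first is the standard nonadaptive bound $n^*(k,1,\alpha)=\Omega(\log k/\alpha^2)$; see~\cite{bassily16}.
The second is that $n^*(k,r,\alpha)=O(\sqrt{k\log(1/\alpha)}/\alpha^2)$ for every $r$, once $k$ is sufficiently large in terms of $\alpha$~\cite{dagan22}.

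\subsection{Average-case figure of merit}

An \emph{$(r,T)$-attack} is a random population on a fixed finite universe, together with a randomized analyst who asks exactly $T$ queries $q_{s,1},\ldots,q_{s,T}$ in each round $s=1,\ldots,r$.
A \emph{responder} is a mechanism that may be tailored to the attack, but whose private randomness is independent of the attack's random choices and of the sample.
A responder with answers $a_{s,t}$ \emph{withstands} the attack if there is an event $G$ such that
\begin{equation}
\label{eq:withstand}
\Pr(G)\geq\tfrac12,\qquad \E\big[\one_G\,|a_{s,t}-Pq_{s,t}|\big]\leq2\alpha\quad\text{for all }s,t.
\end{equation}
The following lemma trades worst-case accuracy for this criterion and saves a factor in sample size.
It adapts the composition method of Bun, Ullman and Vadhan~\cite{buv14}, which rests on the reconstruction argument of Dinur and Nissim~\cite{dn03}.

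\begin{lem}
\label{lem:sum}
Let $\ell\geq1$ be an integer with $2^\ell rT\leq k$.
Then every $(r,T)$-attack is withstood by a responder with at most $10\,n^*(k,r,\alpha)/\ell$ samples.
\end{lem}

\begin{proof}
Put $n=n^*(k,r,\alpha)$ and $m=\lfloor10n/\ell\rfloor$.
Take $\ell$ independent copies of the attack, with populations $P^1,\ldots,P^\ell$.
Give an accurate mechanism $n$ samples $(j,x)$, where the label $j\in\{1,\ldots,\ell\}$ is uniform and $x\sim P^j$.

Run the copies in parallel.
If their queries in position $(s,t)$ are $q^1,\ldots,q^\ell$, submit in round $s$ the $2^\ell$ queries $(j,x)\mapsto e_jq^j(x)$, where $e\in\{\pm1\}^\ell$.
Their means are $\langle e,v\rangle/\ell$, with $v_j=P^jq^j$.
Choose $a\in[-1,1]^\ell$ to minimize the largest discrepancy between $\langle e,a\rangle/\ell$ and the answer received for $e$, breaking ties lexicographically, and return $a_j$ to copy $j$.
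On the event $G_0$ that all of the mechanism's answers are within $\alpha$,
\[
\|a-v\|_1=\max_e\langle e,a-v\rangle\leq2\alpha\ell.
\]
Let $J$ be an independent uniform label, and let $G$ be the event that $G_0$ holds and at most $m$ samples have label $J$.
Markov's inequality gives $\Pr(G)\geq\frac23-\frac1{10}$, and independence of $J$ gives $\E[\one_G|a_J-v_J|]\leq\E[\one_{G_0}\|a-v\|_1]/\ell\leq2\alpha$.

The responder draws $J$ and the $n$ labels.
If more than $m$ labels equal $J$, it always answers $0$.
Otherwise it treats the real attack as copy $J$, uses its own samples for that label, and simulates everything else.
This reproduces the experiment above whenever at most $m$ labels equal $J$, so \eqref{eq:withstand} holds.
\end{proof}

It remains to find attacks, with $T$ as small as possible, that no responder withstands with fewer than order $r/\alpha^2$ samples.

\section{Attack Design}
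\label{sec:design}

We construct two such attacks.
The first has $T=O(r/\alpha^2)$, and the second has $T=4^r$ regardless of $\alpha$.

\subsection{Fingerprinting viewpoint}

Think of the members of the population as users, and of those in the sample as a coalition.
In each round, every user receives a fingerprint in $\{\pm1\}^T$, and the analyst asks for the average fingerprint.
If the responder can read only the fingerprints of the coalition, then its vector of answers is a forgery made from them.

Score each user by the correlation of the centered fingerprint with the signs of the forgery.
We will see that accuracy forces the coalition's scores in a round to sum to order $T/\alpha$.
This alone is not enough, because the analyst cannot react until the round ends, and the responder might let a few members absorb the whole sum.
However, an upper frame bound of order $T$ makes the sum of the squared scores $O(T^2)$.
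The blame must then be shared by order $\alpha^{-2}$ members.
A similar second-moment argument was used in~\cite{attias24} to trace many samples from a single output.
The frame bound we need follows from the usual net argument~\cite[Section~4.4]{vershynin}.

\begin{lem}
\label{lem:frame}
Let $F$ have $T$ columns and at most $T$ rows, with independent mean-zero entries, each confined to an interval of length $2$.
Then its operator norm satisfies $\E\|F\|^2\leq44T$.
\end{lem}

\begin{proof}
The two unit spheres have $\frac14$-nets of size at most $9^T$, and $\|F\|\leq2\max\langle x,Fy\rangle$ over these nets.
Hoeffding's inequality gives $\Pr(\langle x,Fy\rangle>t)\leq e^{-t^2/2}$, so $\Pr(\|F\|^2>u)\leq9^{2T}e^{-u/8}$.
Integrating yields $\E\|F\|^2\leq8(2T\ln9+1)\leq44T$.
\end{proof}

\subsection{Construction of the tracing attack}

We hide the fingerprints with one-time pads and discard accused users, as in~\cite{hu14,su15}.
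Random biases go back to Tardos~\cite{tardos}, and beta-distributed biases were used in~\cite{su17}.
Set
\[
\sigma=100\alpha,\qquad \kappa=\sigma^{-2}-1,\qquad T=\lceil r/\sigma^2\rceil,\qquad N=10^6T,\qquad \tau=110\sigma T.
\]
The universe is $\{1,\ldots,N\}\times(\{\pm1\}^T)^r$.
Each user $u\leq N$ has an independent uniform pad $y_u=(y_{u,1},\ldots,y_{u,r})$, and $P$ is uniform on the $N$ points $(u,y_u)$.
Initially the active set $A_1$ contains every user.
Round $s$ has three steps.
\begin{enumerate}
\item Draw $p_s\in[-1,1]^T$ with independent entries such that $(1+p_s(t))/2\sim\mathrm{Beta}(\kappa/2,\kappa/2)$.
Given $p_s$, draw fingerprints $f_{u,s}\in\{\pm1\}^T$ of mean $p_s$ for $u\in A_s$, with all entries independent.
\item For $t\leq T$, ask the query $q_{s,t}(u,x)=x_s(t)\,y_{u,s}(t)\,f_{u,s}(t)$, defined to be $0$ when $u\notin A_s$.
Thus $Pq_{s,t}=N^{-1}\sum_{u\in A_s}f_{u,s}(t)$.
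\item Let $b_s\in\{\pm1\}^T$ be the signs of the answers.
Put $z_{u,s}=\langle b_s,f_{u,s}-p_s\rangle$ for $u\in A_s$, and $z_{u,s}=0$ otherwise.
Accuse each $u\in A_s$ with $z_{u,1}+\cdots+z_{u,s}>\tau$, and let $A_{s+1}$ consist of the other members of $A_s$.
\end{enumerate}
Write $Z_u=\sum_sz_{u,s}$ for the final score.
Each bias $p$ has $\E p^2=\sigma^2$ and $\E p^4=3/((\kappa+1)(\kappa+3))\leq3\sigma^4$, so H\"older's inequality gives
\begin{equation}
\label{eq:bias}
\sigma/2\leq\E|p|\leq\sigma.
\end{equation}

\subsection{Construction of the filtering attack}

Tracing uses at least order $\alpha^{-2}$ queries.
With fewer, we instead search for the coordinates on which the sample is misleading, in the manner of boosting by filtering~\cite{freund}.

For this attack, set $\sigma=160\alpha$ and $T=4^r$.
Draw $\theta\in\{\pm1\}^T$ uniformly, and let $P$ be the product distribution on $\{\pm1\}^T$ with mean $\sigma\theta$.
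Start with $A_1=\{1,\ldots,T\}$, and draw independent fair bits $\xi_{s,i}$.
In round $s$, ask $T$ queries of the form $x\mapsto x_i$, with $i$ cycling through $A_s$ in increasing order.
If $A_s$ is empty, ask the zero query $T$ times.
For $i\in A_s$, let $b_{s,i}$ be the sign of the average answer given for coordinate $i$ in this round, and put
\[
A_{s+1}=\{i\in A_s:\ b_{s,i}\neq\theta_i\ \text{ or }\ \xi_{s,i}=1\}.
\]
That is, a coordinate always survives a wrong answer, and it survives a right answer with probability $\frac12$.

\section{Error Analysis}
\label{sec:error}

\subsection{Analysis of the tracing attack}

Fix a responder with $m$ samples, and let $\mK$ be the set of users appearing in the sample.
We first bound the probability of a false accusation and compute the total score of the coalition.

\begin{lem}
\label{lem:scores}
Conditionally on the sample, each user outside $\mK$ is accused with probability at most $10^{-4}$.
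Moreover,
\[
\sum_{u\in\mK}Z_u=\kappa\sum_{s=1}^r\langle b_s,p_s\rangle+R,\qquad \E R^2\leq rT(\kappa+m).
\]
\end{lem}

\begin{proof}
Let $\mathcal{F}_s$ be generated by the sample, the responder's randomness, and all biases, fingerprints and pad entries of rounds before $s$.
It determines $A_s$ and the full pads of the users in $\mK$.
Let $\mathcal{H}_s$ also include the fingerprints $f_{u,s}$ for $u\in A_s\cap\mK$, and the entrywise products $y_{u,s}f_{u,s}$ for $u\in A_s\setminus\mK$.
The queries of round $s$, and hence $b_s$, are $\mathcal{H}_s$-measurable.
Given $\mathcal{F}_s$, the latter products are uniform and independent of $p_s$ and of all fingerprints of the round, because their pads are fresh.

Take $u\in A_s\setminus\mK$.
Given $\mathcal{H}_s$ and $p_s$, the entries of $f_{u,s}$ are still independent with mean $p_s$.
Thus $z_{u,s}$ has conditional mean $0$ and conditional variance at most $T$.
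So for $u\notin\mK$, the score is a martingale with $\E[Z_u^2\mid\mathcal{F}_1]\leq rT$.
An accused user ends with $Z_u>\tau$, which has conditional probability at most $rT/\tau^2\leq10^{-4}$.

Now put $j=|A_s\cap\mK|$ and $c=\sum_{u\in A_s\cap\mK}f_{u,s}$.
Given $\mathcal{H}_s$, the variables $(1+p_s(t))/2$ are independent and beta distributed, with parameters $(\kappa+j\pm c(t))/2$.
Hence $p_s(t)$ has conditional mean $c(t)/(\kappa+j)$ and conditional variance at most $1/(\kappa+j)$.
It follows that
\[
\sum_{u\in\mK}z_{u,s}-\kappa\langle b_s,p_s\rangle=\langle b_s,\,c-(\kappa+j)p_s\rangle
\]
has conditional mean $0$ and conditional variance at most $T(\kappa+m)$.
These are martingale differences, and $R$ is their sum.
\end{proof}

\begin{thm}
\label{thm:trace}
A responder that withstands the tracing attack has $m\geq r/(4400\sigma^2)$, where $\sigma=100\alpha$.
\end{thm}

\begin{proof}
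We may assume $m\leq T$.
Let $G$ be as in \eqref{eq:withstand}.
We bound $\E[\one_G\sum_{u\in\mK}Z_u]$ from both sides.

By Lemma~\ref{lem:scores}, $\E[1-|A_s|/N]\leq10^{-4}+10^{-6}$.
The bias $p_s$ is independent of $A_s$, and given both, $Pq_{s,t}$ has mean $p_s(t)|A_s|/N$ and variance at most $1/N$.
Therefore
\[
\E|Pq_{s,t}-p_s(t)|\leq(10^{-4}+10^{-6})\sigma+N^{-1/2}\leq0.01\sigma.
\]
Since $b_s(t)$ is the sign of $a_{s,t}$, we have $b_s(t)p_s(t)\geq|p_s(t)|-2|a_{s,t}-p_s(t)|$.
The sum of the $rT\geq10^4$ independent variables $|p_s(t)|$ has standard deviation at most $0.01\sigma rT$.
Thus \eqref{eq:withstand} and \eqref{eq:bias} give
\[
\E\Big[\one_G\sum_s\langle b_s,p_s\rangle\Big]\geq\big(0.25\sigma-0.01\sigma-4\alpha-0.02\sigma\big)rT=0.18\sigma rT.
\]
As $\sigma\leq0.01$, we have $\kappa\geq0.99/\sigma^2$ and $\E|R|\leq\sqrt{2r}\,T\leq0.02rT/\sigma$.
Lemma~\ref{lem:scores} now yields
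\begin{equation}
\label{eq:total}
\E\Big[\one_G\sum_{u\in\mK}Z_u\Big]\geq0.15\,rT/\sigma.
\end{equation}

A score is frozen once it exceeds $\tau$, and $z\leq\tau+z^2/(4\tau)$ for every real $z$.
So every user satisfies
\[
Z_u\leq2\tau+\frac1{4\tau}\sum_sz_{u,s}^2.
\]
Let $F_s$ have rows $f_{u,s}-p_s$ for $u\in A_s\cap\mK$.
Then $\sum_{u\in\mK}z_{u,s}^2=\|F_sb_s\|^2\leq T\|F_s\|^2$, however $b_s$ was chosen.
Applying Lemma~\ref{lem:frame} conditionally on $\mathcal{F}_s$ and $p_s$ gives
\[
\E\Big[\one_G\sum_{u\in\mK}Z_u\Big]\leq2\tau m+\frac{11rT^2}{\tau}=220\sigma Tm+0.1\,rT/\sigma.
\]
Comparing with \eqref{eq:total} proves the claim.
\end{proof}

\subsection{Analysis of the filtering attack}

An accurate responder leaves few survivors, yet a small sample is misleading on many coordinates.
The difficulty is that the sets $A_s$ themselves reveal information about $\theta$.
We account for this by computing the posterior distribution exactly.

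\begin{thm}
\label{thm:filter}
Let $r\geq20$.
A responder that withstands the filtering attack has $m\geq r/(10\sigma^2)$ samples, where $\sigma=160\alpha$.
\end{thm}

\begin{proof}
Let $\phi_s$ be the fraction of $i\in A_s$ with $b_{s,i}\neq\theta_i$, or $0$ if $A_s$ is empty.
Each such coordinate is asked at least $T/(2|A_s|)$ times, with average absolute error at least $\sigma$.
So \eqref{eq:withstand} gives $\E[\one_G\phi_s]\leq4\alpha/\sigma=1/40$.
By Markov's inequality, $\sum_s\phi_s\leq r/10$ with probability at least $\frac12-\frac14$.

Given the past, $|A_{s+1}|$ has mean $|A_s|(1+\phi_s)/2$.
Hence $|A_{r+1}|/\prod_s(1+\phi_s)$ has mean $2^r$, and it exceeds $8\cdot2^r$ with probability at most $\frac18$.
It follows that
\begin{equation}
\label{eq:few}
\Pr(E)\geq\tfrac18,\qquad\text{where }E=\{|A_{r+1}|\leq8\cdot2^re^{r/10}\}.
\end{equation}

Let $L_i(\pm1)=\prod_x(1\pm\sigma x_i)/2$, the product being over the $m$ samples.
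Let $U\subseteq A_{r+1}$ be the set of $i$ with $\xi_{s,i}=1$ for all $s$, and define
\[
Y=\sum_{i=1}^T\one_{\{i\in U\}}\sqrt{L_i(-\theta_i)/L_i(\theta_i)}.
\]
The summands are independent, with mean $2^{-r}(1-\sigma^2)^{m/2}$ and second moment $2^{-r}$.
So $Y$ has variance at most $2^r$, and
\begin{equation}
\label{eq:Ylow}
\E[\one_EY]\geq\Pr(E)\,2^r(1-\sigma^2)^{m/2}-2^{r/2}.
\end{equation}

Next, condition on the sample, the responder's randomness and $A_1,\ldots,A_{r+1}$.
These determine $E$ and every $b_{s,i}$.
With the $b_{s,i}$ fixed, the survival rule constrains each coordinate separately, so the tuples $(\theta_i,\xi_{1,i},\ldots,\xi_{r,i})$ are conditionally independent.
Suppose $i\in A_{r+1}$, and that $b_{s,i}=1$ in exactly $h$ rounds.
Up to a common factor, the events $\theta_i=1$ and $\theta_i=-1$ have posterior weights $2^{-h}L_i(1)$ and $2^{h-r}L_i(-1)$, while $\{\theta_i=\pm1,\ i\in U\}$ has weight $2^{-r}L_i(\pm1)$.
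The conditional mean of the $i$th summand of $Y$ is therefore
\[
\frac{2^{-r}\cdot2\sqrt{L_i(1)L_i(-1)}}{2^{-h}L_i(1)+2^{h-r}L_i(-1)}\leq2^{-r/2},
\]
by the arithmetic--geometric mean inequality.
Summands with $i\notin A_{r+1}$ vanish, so $\E[\one_EY]\leq8\cdot2^{r/2}e^{r/10}\Pr(E)$.
Together with \eqref{eq:few} and \eqref{eq:Ylow}, this gives
\[
2^{r/2}(1-\sigma^2)^{m/2}\leq8e^{r/10}+8\leq16e^{r/10}.
\]
Since $(1-\sigma^2)^{1/2}\geq e^{-\sigma^2}$, we obtain $m\sigma^2\geq0.24r-\ln16\geq r/10$.
\end{proof}

\subsection{Lower bounds on sample complexity}

Combining these theorems with Lemma~\ref{lem:sum} supplies the logarithmic factors.

\begin{cor}
\label{cor:lower}
We have
\begin{align}
\label{eq:low1}
n^*(k,r,\alpha)&=\Omega\big(r\log(2\rho/r)/\alpha^2\big)&&\text{for }r\leq\rho,\\
\label{eq:low2}
n^*(k,r,\alpha)&=\Omega\big(\min\{r,\log k\}\log k/\alpha^2\big)&&\text{for all }r.
\end{align}
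\end{cor}

\begin{proof}
For \eqref{eq:low1}, use the tracing attack with $\ell=\lceil\log(2\rho^2/r^2)\rceil$.
Then $2^\ell rT\leq(4\rho^2/r^2)\cdot2r^2/(100\alpha)^2\leq k$, so Lemma~\ref{lem:sum} and Theorem~\ref{thm:trace} apply.

For \eqref{eq:low2}, put $r'=\min\{r,\lfloor\frac16\log k\rfloor\}$.
If $r'<20$, the nonadaptive bound suffices.
Otherwise use the $r'$-round filtering attack with $\ell=\lfloor\frac12\log k\rfloor$.
Then $2^\ell r'4^{r'}\leq\sqrt{k}\,8^{r'}\leq k$, so Lemma~\ref{lem:sum} and Theorem~\ref{thm:filter} apply.
\end{proof}

Taking $r=\lfloor\rho\rfloor$ in \eqref{eq:low1} recovers the bound $\Omega(\sqrt{k}/\alpha)$ with only $\alpha\sqrt{k}$ rounds.
The attack in~\cite{lt24} comes within a factor $\log(1/\alpha)$ of this bound using $O(\alpha^2k)$ rounds.

\section{A Matching Mechanism}
\label{sec:mech}

The bounds \eqref{eq:split} and \eqref{eq:low1} differ when $\rho/r=k^{o(1)}$.
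We now show that it is sample splitting which can be improved.

\begin{thm}
\label{thm:upper}
For $r\leq\rho$,
\[
n^*(k,r,\alpha)=O\Big(\frac{1}{\alpha^2}\Big[r\log\frac{\rho\log(1/\alpha)}{r}+\log^6k\Big]\Big).
\]
\end{thm}

We use blocks so small that a few answers are wrong, and we repair those answers against a chain of reweighted holdout sets.
Charging only for tests that fire is the principle of the reusable holdout~\cite{holdout}; see also~\cite{cl23}.
Bounding the number of updates by a potential follows~\cite{hr10}, and passing to the posterior distribution of the sample follows~\cite{jung20}.
The cost of the holdout sets has the $\sqrt{k}/\alpha$ scaling considered in~\cite{gribelyuk}, and we claim no priority for that scaling.

\subsection{Design}

Assume $r\leq\rho$, so that $\alpha\geq k^{-1/2}$. Set
\begin{gather*}
d=\lceil\log(1/\alpha)\rceil,\qquad \eta=\frac{\alpha}{20d},\qquad L=\lceil\log(16/\eta)\rceil,\qquad \lambda=2\ln(e+d^6\rho/r),\\
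V=\rho^2e^{-2\lambda}+4L,\qquad B_j=\lfloor4^{1-j}V/\eta^2\rfloor+1\quad(1\leq j\leq L),\qquad K=k+\sum_jB_j.
\end{gather*}
Then $L\leq2d$ and $\eta/32<2^{-L}\leq\eta/16$. Consequently,
\begin{equation}
\label{eq:budgets}
B_j=\Theta(4^{-j}V/\eta^2),\qquad V=O(B_j),\qquad K=O(k+V/\eta^2).
\end{equation}
Also set $M=1+\ln(2000LK/\eta)$ and $\mu=\lambda+\ln(1/\eta)$, both of which are $O(\log k)$.
Define an odd function $\psi$ by
\[
\psi(0)=0,\qquad \psi'=\min\{1+|\psi|,M\}^2/\eta.
\]
For $g\geq0$, we have $1+\psi(g)=1/(1-g/\eta)$ until this value reaches $M$.
Hence $\psi(\eta)\geq M-1$.

Split the sample into $r$ blocks of size $n_0$ and holdout sets $S_1,\ldots,S_L$ of size $n_1$, where
\[
n_0=\lceil64\lambda/\alpha^2\rceil,\qquad n_1=\big\lceil C\big(M^2L+\mu^2\sqrt{VL}\big)/\eta^2\big\rceil
\]
and $C$ is a large absolute constant.
The mechanism keeps weights $w_j\colon\mX\to[1-2^{1-j},1+2^{1-j}]$, which start at $1$ and are carried from query to query.

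Queries are processed one at a time.
For a query $q$ of round $s$, initialize $y_0$ to the empirical mean of $q$ on block $s$.
For $j\geq1$, let $y_j$ be the empirical mean of $w_jq$ on $S_j$, computed with the current weights.
Put $t_1=\alpha/4+3\eta$, and $t_j=3\eta$ for $j>1$.
A \emph{pass} runs through $j=1,\ldots,L$ and $b=\pm1$ in a fixed order.
For each pair it performs a test of \emph{index} $j$, which \emph{fires} with probability $1/(1+e^{-\psi(g)})$, where
\[
g=b(y_{j-1}-y_j)-t_j.
\]
If no test fires, the mechanism answers $y_0$.
Otherwise the pass stops at the first firing, and the mechanism updates
\[
w_j\leftarrow w_j+\tfrac14\eta bq,\qquad
\begin{cases}
y_0\leftarrow y_0-\eta b,&j=1,\\
w_{j-1}\leftarrow w_{j-1}-\eta bq,&j>1.
\end{cases}
\]
It then clips $y_0$ to $[-1,1]$, clips the weights pointwise to their ranges, and starts a new pass.
If the tests of some index $j$ have fired $B_j$ times in total, the mechanism \emph{gives up} and answers $0$ from then on.
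Thus there are at most $K$ passes.

\subsection{Stability}

Fix a population and an analyst, who may be assumed deterministic.
Let the \emph{transcript} $\Pi$ consist of the $r$ blocks and the outcomes of all tests.
It determines the queries, the weights and the values of $y_0$ at all times.

Recall that an output is \emph{$(\varepsilon,\delta)$-private} in a data set if, whenever $S$ and $S'$ differ in one entry, $\Pr_S(A)\leq e^\varepsilon\Pr_{S'}(A)+\delta$ for every set $A$ of outputs.
Put $\delta=\eta/(1000L)$.

\begin{lem}
\label{lem:private}
If $C$ is large enough, then $\Pi$ is $(2^{-j},\delta)$-private in $S_j$ for each $j$.
\end{lem}

\begin{proof}
Fix all other data, and let $S,S'$ be values of $S_j$ that differ in one entry.
Put $\varepsilon=2^{-j}$, $D=\ln(2/\delta)=O(L)$ and $\nu=2D/\varepsilon$.
Only tests of index $j$ or $j+1$ read $S_j$.
There are at most $4K$ of these, and at most $2B_j$ fire.
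All sums below run over these tests.

Given the earlier outcomes, let $p$ be a test's firing probability under $S$, and let $\Delta$ be the change in its log-odds $\psi(g)$ on passing to $S'$.
Since $g$ changes by at most $4/n_1$, we have $|\Delta|\leq4M^2/(\eta n_1)\leq1/\nu\leq1$ for large $C$.
The equation for $\psi$ then gives $|\Delta|\leq4(2+|\psi(g)|)^2/(\eta n_1)$.
Also, $\min\{p,1-p\}\leq e^{-|\psi(g)|}$.
Treating the cases $|\psi(g)|\leq4\mu$ and $|\psi(g)|>4\mu$ separately, we get
\begin{equation}
\label{eq:onetest}
\Delta^2\min\{p,1-p\}=O\big((\mu^4p+e^{-2\mu})/(\eta n_1)^2\big).
\end{equation}
Under $S$, the process $\exp\sum(p/2-\one_{\mathrm{fire}})$ is a supermartingale.
So with probability at least $1-\delta/2$, we have $\sum p\leq4B_j+2D=O(B_j)$.
By \eqref{eq:budgets}, $Ke^{-2\mu}=O(V)=O(B_j)$.
On this event, \eqref{eq:onetest} therefore gives
\[
v:=\sum\Delta^2\min\{p,1-p\}=O\Big(\frac{\mu^4B_j}{\eta^2n_1^2}\Big)=O\Big(\frac{\varepsilon^2}{C^2L}\Big),
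\]
and so $v\leq\varepsilon^2/(8D)$ for large $C$.

Consider the likelihood ratio of $S$ to $S'$ for a single test.
Its $\nu$th moment under $S$ is
\[
(1-p+pe^{\Delta})^\nu(1-p+pe^{-\nu\Delta})\leq\exp(2\nu^2\Delta^2p),
\]
because $1+x\leq e^x$ always, and $e^x\leq1+x+x^2$ for $|x|\leq1$.
Exchanging the two outcomes gives the same bound with $1-p$ in place of $p$.
Hence the likelihood ratio $\Lambda$ of the whole transcript satisfies $\E_S[\Lambda^\nu e^{-2\nu^2v}]\leq1$, and
\[
{\Pr}_S(\Lambda>e^\varepsilon)\leq\delta/2+\exp\big(2\nu^2\varepsilon^2/(8D)-\nu\varepsilon\big)=\delta.
\]
This implies $(\varepsilon,\delta)$-privacy.
\end{proof}

Let $Q_j$ be the conditional distribution, given $\Pi$, of a uniformly chosen entry of $S_j$.
Although $Q_j$ may be far from $P$, a bounded reweighting brings it close.

\begin{lem}
\label{lem:weights}
There is a function $w_j^*\colon\mX\to[1-2^{1-j},1+2^{1-j}]$, depending on $\Pi$, such that $\E\|w_j^*Q_j-P\|_1\leq2\delta$.
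\end{lem}

\begin{proof}
Let $J$ be the joint distribution of the chosen entry and $\Pi$, and let $J'$ be the product of its marginals.
We obtain $J'$ by replacing that entry with an independent copy before running the mechanism.
With $\varepsilon=2^{-j}$, Lemma~\ref{lem:private} thus gives $\sum(J-e^\varepsilon J')_+\leq\delta$ and $\sum(J'-e^\varepsilon J)_+\leq\delta$.
Let $w_j^*$ be $J'/J$ clipped to $[e^{-\varepsilon},e^\varepsilon]\subseteq[1-2\varepsilon,1+2\varepsilon]$, taking $w_j^*=1$ where $J=0$.
Then $\E\|w_j^*Q_j-P\|_1=\sum|w_j^*J-J'|\leq2\delta$.
\end{proof}

\subsection{Accuracy}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Say that a test \emph{errs} if it fires with $g<-\eta$, or fails to fire with $g>\eta$.
Some test errs with probability at most $2LKe^{1-M}=\eta/1000$.
Write $I_q=[Pq-\alpha/4,Pq+\alpha/4]$.
Each block is independent of the queries of its round, so Hoeffding's inequality shows that the initial value of $y_0$ satisfies
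\[
\E\,\mathrm{dist}(y_0,I_q)^2\leq\int_0^\infty4u\,e^{-n_0(\alpha/4+u)^2/2}\,du\leq\frac4{n_0}e^{-n_0\alpha^2/32}\leq\frac{\alpha^2}{16}e^{-2\lambda}.
\]
By Markov's inequality and Lemma~\ref{lem:weights}, with probability at least $1-\frac1{50}-\frac1{16}-\frac{16}{1000}>\frac23$ the transcript has the following properties:
\begin{enumerate}
\item[(a)] $\Pr(\text{some test errs}\mid\Pi)\leq\eta/20$;
\item[(b)] the initial values of $\mathrm{dist}(y_0,I_q)^2$ sum to at most $\rho^2e^{-2\lambda}$;
\item[(c)] $\|w_j^*Q_j-P\|_1\leq\eta/8$ for all $j$.
\end{enumerate}
Fix such a transcript. We show that all of its answers are accurate.

Given $\Pi$, the mean of $y_j$ is $\bar y_j=Q_j(w_jq)$ for $j\geq1$; put $\bar y_0=y_0$.
Since $|g|\leq5$, property (a) shows that
\begin{equation}
\label{eq:certified}
b(\bar y_{j-1}-\bar y_j)\geq t_j-\tfrac54\eta\ \text{ if the test fires},\qquad
b(\bar y_{j-1}-\bar y_j)\leq t_j+\tfrac54\eta\ \text{ if it does not}.
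\end{equation}
Let $e_0$ be $y_0$ minus the nearest point of $I_q$, and let $e_j=Q_j((w_j-w_j^*)q)$ for $j\geq1$.
Then $e_j$ differs from $\bar y_j-Pq$ by at most $\alpha/4$ when $j=0$, and by at most $\eta/8$ otherwise.
So a firing of index $j$ implies $b(e_{j-1}-e_j)\geq\frac32\eta$.

Along the fixed transcript, consider the potential
\[
\Phi=\mathrm{dist}(y_0,I_q)^2+\sum_{j=1}^L4^j\,Q_j\big((w_j-w_j^*)^2\big).
\]
The sum starts at no more than $4L$.
Each new query resets the first term, and by (b) these resets add at most $\rho^2e^{-2\lambda}$ in total.
Clipping does not increase $\Phi$.
Expanding the squares, an update of index $j$ lowers $\Phi$ by at least
\[
4^{j-1}\big(2\eta b(e_{j-1}-e_j)-\tfrac54\eta^2\big)\geq4^{j-1}\eta^2.
\]
Thus index $j$ fires at most $4^{1-j}V/\eta^2<B_j$ times, and the mechanism never gives up.

When an answer is released, no test of the last pass has fired.
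Moreover, $|e_L|\leq4\cdot2^{-L}\leq\eta/4$.
Summing \eqref{eq:certified} over $j$ and using $L\eta\leq\alpha/10$ gives
\[
|y_0-Pq|\leq\frac\alpha4+\frac{17}4L\eta+\frac\eta4+\frac\eta8\leq\alpha.
\]

It remains to count samples.
The blocks use $O(r\lambda/\alpha^2)$, and $\lambda=O(\log(d\rho/r))$.
Since $\sqrt V\leq\rho e^{-\lambda}+2\sqrt L$, the holdout sets use
\[
Ln_1=O\big(\alpha^{-2}\big[d^4M^2+d^4\mu^2+d^{7/2}\mu^2\rho e^{-\lambda}\big]\big).
\]
The first two terms in brackets are $O(\log^6k)$.
As $\mu=O(\lambda d)$, the third is $O(d^6\rho e^{-\lambda/2})=O(r)$.
\end{proof}

\subsection{Results}

The upper and lower bounds together give the optimal sample complexity.

\begin{thm}
\label{thm:main}
Let $k\geq2$, $r\geq1$ and $0<\alpha\leq10^{-4}$.
\begin{enumerate}
\item[(i)] If $r\leq\log k$, then $n^*(k,r,\alpha)=\Theta(r\log k/\alpha^2)$.
\item[(ii)] Suppose $r\leq\alpha\sqrt{k}/\log(1/\alpha)$. If $r\geq\log^6k$, or if $k\geq\alpha^{-2-\zeta}$ for a fixed $\zeta>0$, then
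\[
n^*(k,r,\alpha)=\Theta\Big(\frac{r}{\alpha^2}\log\frac{\alpha\sqrt{k}}{r}\Big).
\]
In the latter case, the constant in the upper bound depends on $\zeta$.
\item[(iii)] For all $k$ and $r$, with constants depending only on $\alpha$,
\[
n^*(k,r,\alpha)=\Theta\big(\min\{r,\sqrt{k}\}\,\log(2+\sqrt{k}/r)\big).
\]
\end{enumerate}
\end{thm}

\begin{proof}
Part (i) combines \eqref{eq:split} and \eqref{eq:low2}.

In (ii), the lower bound is \eqref{eq:low1}.
Since $\log(1/\alpha)\leq\rho/r$, Theorem~\ref{thm:upper} matches it whenever $\log^6k=O(r)$.
If $k\geq\alpha^{-2-\zeta}$, then $\rho\geq k^{\zeta/(4+2\zeta)}$.
In that case $r\geq\sqrt\rho$ implies $\log^6k=O(r)$, while $r<\sqrt\rho$ implies $\log k=O(\log(\rho/r))$, so that \eqref{eq:split} matches.

In (iii), we may assume $k$ is large in terms of $\alpha$, and in particular that $k\geq\alpha^{-4}$.
For $r\leq\rho$, repeat the argument for (ii), treating $\log(1/\alpha)$ as a constant.
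For $r>\rho$, applying \eqref{eq:low1} with $\lfloor\rho\rfloor$ rounds gives $\Omega(\sqrt{k})$, and the bound of~\cite{dagan22} gives $O(\sqrt{k})$.
\end{proof}

Three ranges are not determined up to constants when $\alpha\to0$.
If $\rho/\log(1/\alpha)<r\leq\rho$ and the other hypothesis of (ii) holds, our bounds differ by a factor $O(\log\log(1/\alpha))$.
If $\rho=k^{o(1)}$ and $\log k<r<\log^6k$, they differ by a power of $\log k$.
Finally, for $r>\max\{\rho,\log k\}$ we contribute only lower bounds.
In particular, we do not know whether $\log^2k/\alpha^2$ is the exact cost of unrestricted adaptivity when $k\leq\alpha^{-2}$.

\end{document}
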